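\documentclass[12pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}

\title{On a Wronskian argument and its application to the Furstenberg set problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R.~Zhang proved that a subset of $\F_p^n$ with $p^{1/2}$ points on a line in every direction has size $\gtrsim p^{\frac n2+\Omega(1/n^2)}$. We give a short proof, with the better exponent $\frac n2+\frac1{2n+4}$. It uses one interpolating polynomial and a Wronskian, and it treats all dimensions at once. It needs no incidence theorem, no sum-product estimate and no reduction to the plane.
\end{abstract}

\maketitle

\section{Introduction}

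Over finite fields, the Kakeya problem was settled by the polynomial method:

\begin{thm}[Dvir \cite{Dvi09}]
A subset of $\F_q^n$ containing a line in every direction has $\gtrsim q^n$ points.
\end{thm}

Much less is known when the set contains only a small part of each line. The Euclidean form of this question goes back to Wolff \cite{Wol99}. We consider its analogue over prime fields.

\begin{prob}[Furstenberg set problem]\label{prob}
Let $p$ be prime and $0<\beta\le 1$. How small can $S\subseteq\F_p^n$ be if in every direction some line contains at least $p^\beta$ points of $S$?
\end{prob}

Dvir's argument gives $|S|\gtrsim p^{n\beta}$, and counting pairs of points gives $|S|\gtrsim p^{\frac{n-1}2+\beta}$. At the critical value $\beta=\frac12$ both exponents equal $\frac n2$, and over fields of order $p^2$ this exponent is attained \cite[Proposition 2.7]{Zha15}. Over prime fields, Zhang constructed sets of size $\lesssim p^{\frac{n-1}2+\frac{n+1}2\beta}$ and conjectured that they are optimal. His main result improves the critical exponent.

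\begin{thm}[{\cite[Theorem 1.4]{Zha15}}]\label{zhang}
For $n\ge2$ and $\beta=\frac12$, every set in Problem \ref{prob} has $|S|\gtrsim p^{\frac n2+\Omega(1/n^2)}$.
\end{thm}

Zhang first deals with the points whose lines concentrate in a hyperplane. He then applies a projective transformation and projects to the plane, using a structure theorem for near equality in the Loomis--Whitney inequality. The gain comes from the incidence theorem of Bourgain, Katz and Tao \cite{BKT04}, which rests on their sum-product estimate.

The sharp planar incidence theorem has recently been proved by Lewko \cite{Lew26} and by Miao and Xie \cite{MX26}, and it settles Problem \ref{prob} for $n=2$. A two-page proof of that theorem is announced in \cite{Two26}; we have not been able to compare its details with ours. For $n=3$ and $\beta=\frac12$, Pham, Shen, Tran and Xue \cite[\S9.2]{PSTX26} obtain the sharp order $p^2$, in a paper that develops a Guth--Katz type theorem in positive characteristic. Gan \cite{Gan24} passes from the plane to all dimensions when only the number of lines is prescribed. For odd $n$ that hypothesis is too weak for Theorem \ref{zhang}: consider $\lceil\sqrt p\,\rceil$ parallel hyperplanes in $\F_p^{(n+1)/2}$ and the $p^{n-1}$ lines transverse to them.

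We prove Theorem \ref{zhang} directly, in the following stronger form.

\begin{thm}[Main Theorem]\label{main}
Let $p$ be prime and $n\ge 2$. Suppose that in every direction some line contains at least $p^{1/2}$ points of $S\subseteq\F_p^n$. Then
\[
|S|\gtrsim p^{\frac n2+\frac1{2n+4}}.
\]
\end{thm}

The idea is to run Dvir's argument with one more variable $z$, which stands for the slope of a line. We allow a larger degree in a linear form that is constant along lines of slope $z$, and so we can interpolate through more points. The resulting polynomial need not vanish on the given lines. However, its restriction to each of them has a root of high multiplicity in $z$ at the slope of that line. A Wronskian shows that few slopes can arise in this way at any one point of $S$, and counting incidences finishes the proof.

The slope variable is Lewko's idea. For $n=2$, Steps 1 and 2 below are essentially his construction \cite[\S2]{Lew26} with points and lines interchanged. The use of the top homogeneous part in Step 3 is Dvir's. Lemma \ref{wronskian} is a classical Wronskian estimate. Guruswami and Kopparty \cite{GK16} used it to construct subspace designs, and \cite{PSTX26} combines an estimate of this kind with slope variables in three dimensions. What we add is the encoding of all directions of $\F_p^n$ by a single slope in an extension field, and the application of the Wronskian to the low-order Taylor coefficients at a point. With these, it no longer matters how the lines through a point are arranged.

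The only outside fact in the proof is the Schwartz--Zippel lemma \cite{Sch80}: a nonzero polynomial of total degree $e$ in $m$ variables, over a field containing $\F_p$, has at most $ep^{m-1}$ zeros in $\F_p^m$. Constants implied by $\lesssim$ and $\gtrsim$ depend only on $n$, and $\Omega(1/n^2)$ means at least $c/n^2$ for an absolute constant $c>0$.

\section{An upper bound for the number of multiple roots}

This section contains the one step that needs the field to have prime order.

\begin{lem}\label{wronskian}
Let $K$ be a field of characteristic $p$, and let $k$ and $D\le p$ be positive integers. Let $U\subseteq K[z]$ be a subspace of dimension $h\le k$ whose elements have degree less than $D$. Then there are at most $hD/k$ elements $\alpha\in K$ such that $(z-\alpha)^{2k}$ divides some nonzero element of $U$.
\end{lem}

\begin{proof}
We may assume $h\ge1$. Choose a basis $f_1,\dots,f_h$ of $U$ consisting of monic polynomials of degrees $e_1<\dots<e_h$, and form the Wronskian
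\[
W=\det\bigl(f_i^{(r)}\bigr)_{1\le i\le h,\ 0\le r<h}.
\]
Its degree is at most $hD$. Its coefficient in degree $\sum_i e_i-\binom h2$ is
\[
\det\bigl(e_i(e_i-1)\cdots(e_i-r+1)\bigr)=\det(e_i^{\,r})=\prod_{i<i'}(e_{i'}-e_i),
\]
which is nonzero in $K$ because $0\le e_i<p$. Hence $W\ne0$.

Suppose that $(z-\alpha)^{2k}$ divides a nonzero $f\in U$. Passing to a basis that contains $f$ multiplies $W$ by a nonzero constant. Since $h\le k$, each of $f,f',\dots,f^{(h-1)}$ is divisible by $(z-\alpha)^k$, and therefore so is $W$. This can happen for at most $hD/k$ values of $\alpha$.
\end{proof}

\begin{rem}
The condition $D\le p$ is essential, since the span of $1$ and $z^p$ contains $(z-\alpha)^p$ for every $\alpha$. This is why the proof below does not apply over $\F_{p^2}$.
\end{rem}

\section{Proof of the main theorem}

We first prove a statement with explicit parameters. The factor $j$ is the gain over Dvir's argument.

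\begin{thm}\label{explicit}
Let $p$ be prime and $n\ge2$, and let $j,k$ be positive integers with
\begin{equation}\label{parameters}
j^{n+2}\le\min\Bigl\{k,\ \frac p{2nk}\Bigr\}.
\end{equation}
If in every direction some line contains at least $(n+1)k$ points of $S\subseteq\F_p^n$, then $|S|>\frac12jk^n$.
\end{thm}

\begin{proof}
Suppose that $|S|\le\frac12jk^n$. Put $d=jk$, so that $2nd\le p$.

Let $K$ be the field with $p^{n-1}$ elements, let $\theta_2,\dots,\theta_n$ be a basis of $K$ over $\F_p$, and set
\[
\lambda(x)=\theta_2x_2+\dots+\theta_nx_n .
\]
We use only the $p^{n-1}$ directions $w=(1,w_2,\dots,w_n)\in\F_p^n$. Their \emph{slopes} $\lambda(w)\in K$ are distinct. For each $w$ fix a line $l_w=\{q_w+tw: t\in\F_p\}$ containing at least $(n+1)k$ points of $S$, where $q_w$ has first coordinate $0$.

\medskip
\noindent\emph{Step 1: interpolation.}
Consider the $k^{n-1}d^2$ elements of $K[x_1,\dots,x_n,z]$ given by
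\begin{equation}\label{basis}
x_1^{a_1}\cdots x_{n-1}^{a_{n-1}}\,\bigl(\lambda(x)-zx_1\bigr)^b\,z^c,
\qquad 0\le a_i<k,\quad 0\le b,c<d.
\end{equation}
They are linearly independent, because replacing $x_n$ by $\lambda(x)-zx_1$ is an invertible change of variables. Their degrees in $z$ are at most $2d-2$, so vanishing at a given point $x=s$ imposes at most $2d-1$ linear conditions on their span. Since $(2d-1)|S|<k^{n-1}d^2$, some nonzero linear combination $F(x,z)$ satisfies
\begin{equation}\label{vanish}
F(s,z)=0\ \text{ in } K[z]\qquad\text{for every } s\in S.
\end{equation}
The total degree $e$ of $F$ in $x$ satisfies $e<(n-1)k+d\le nd\le p/2$.

\medskip
\noindent\emph{Step 2: each line gives a multiple root.}
Let $F_w(t,z)=F(q_w+tw,z)$. We claim that
\begin{equation}\label{divides}
(z-\lambda(w))^{2k}\ \text{ divides }\ F_w(t,z).
\end{equation}
Write $F_w=\sum_i P_i(t)(z-\lambda(w))^i$. At $x=q_w+tw$ we have
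\[
\lambda(x)-zx_1=\lambda(q_w)-t\,(z-\lambda(w)).
\]
So every power of $t$ coming from this factor of \eqref{basis} carries the same power of $z-\lambda(w)$, and hence
\[
\deg P_i\le (n-1)(k-1)+i.
\]
By \eqref{vanish}, each $P_i$ has at least $(n+1)k$ roots. Thus $P_i=0$ for $i<2k$, which proves \eqref{divides}.

\medskip
\noindent\emph{Step 3: there are many good pairs.}
Call a pair $(s,w)$ \emph{good} if $s\in S\cap l_w$ and $t^j$ does not divide $F(s+tw,z)$.

Let $H$ be the part of $F$ that is homogeneous of degree $e$ in $x$. The coefficient of $t^e$ in $F_w$ is $H(w,z)$. Now $H(1,x_2,\dots,x_n,z)$ is a nonzero polynomial over $K(z)$ of degree less than $p/2$. By the Schwartz--Zippel lemma, $F_w\neq0$ for at least half of the directions $w$.

For such a $w$, view $F_w$ as a polynomial in $t$ over $K(z)$. Its degree is less than $nd=njk$, so it has fewer than $nk$ roots of multiplicity at least $j$. Hence at least $k$ points of $S\cap l_w$ form a good pair with $w$. In total there are at least $\frac12kp^{n-1}$ good pairs.

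\medskip
\noindent\emph{Step 4: each point is in few good pairs.}
Fix $s\in S$ and expand
\[
F(s+y,z)=\sum_{\gamma}g_\gamma(z)\,y^\gamma,\qquad y=(y_1,\dots,y_n).
\]
Let $U$ be the $K$-span of the $g_\gamma$ with $|\gamma|=\gamma_1+\dots+\gamma_n<j$. Then $\dim U\le j^n\le k$, and the elements of $U$ have degree less than $2d\le p$.

If $(s,w)$ is good, then for some $\mu<j$ the coefficient of $t^\mu$ in $F(s+tw,z)=F_w(s_1+t,z)$ is nonzero. This coefficient equals $\sum_{|\gamma|=\mu}w^\gamma g_\gamma$, so it lies in $U$. By \eqref{divides} it is divisible by $(z-\lambda(w))^{2k}$. Since the slopes are distinct, Lemma \ref{wronskian} shows that $s$ is in at most $j^n\cdot 2d/k=2j^{n+1}$ good pairs.

\medskip
Steps 3 and 4 together give
\[
\tfrac12kp^{n-1}\le 2j^{n+1}|S|\le j^{n+2}k^n .
\]
Therefore $p/k\le(p/k)^{n-1}\le2j^{n+2}$, which contradicts \eqref{parameters}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
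We may assume $p\ge4n^2$, since the implied constant depends on $n$. Take $k=\lfloor\sqrt p/(2n)\rfloor$ and $j=\lfloor k^{1/(n+2)}\rfloor$. Then $(n+1)k\le\sqrt p$ and $j^{n+2}\le k\le p/(2nk)$. Theorem \ref{explicit} gives $|S|>\frac12jk^n\gtrsim p^{\frac n2+\frac1{2n+4}}$.
\end{proof}

\begin{rem}
For general $\beta$, take $k=\lfloor p^\beta/(2n)\rfloor$ and the largest $j$ allowed by \eqref{parameters}. Theorem \ref{explicit} then gives
\[
|S|\gtrsim p^{\,n\beta+\frac{\min\{\beta,1-\beta\}}{n+2}}
\]
in Problem \ref{prob}, the case $k=0$ being trivial. So the exponent $n\beta$ can be improved for every $0<\beta<1$.
\end{rem}

\begin{rem}
If one is willing to quote the sharp planar theorem, Wolff's hairbrush argument (see \cite{Wol99}) gives the gain $\frac18$ at $\beta=\frac12$ in every dimension. The input is \cite[Theorem 1]{Lew26}: $N$ points and $m$ lines in $\F_p^2$ have at most $3(mN)^{2/3}+m+N+mN/p$ incidences.

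Take $p^{n-1}$ lines with distinct directions, each containing at least $\sqrt p$ points of $S$, and let $r=p^{n-1/2}/(4|S|)$. We may assume that $p$ is large and $r\ge2$. Repeatedly delete points on fewer than $r$ remaining lines, and lines with fewer than $\sqrt p/2$ remaining points. This removes at most $\frac34p^{n-1/2}$ incidences, so some line $l$ survives. It meets at least $(r-1)\sqrt p/2\gtrsim p^n/|S|$ of the other lines.

Suppose a plane through $l$ contains $m$ of these lines and $N$ points of $S\setminus l$. Then $m\le p$, and there are at least $m(\sqrt p-1)$ incidences between them. The planar theorem gives $N\gtrsim\min\{m^{1/2}p^{3/4},mp^{1/2}\}\ge mp^{1/4}$. Summing over the planes through $l$ yields $|S|\gtrsim p^{n+1/4}/|S|$, that is, $|S|\gtrsim p^{\frac n2+\frac18}$.

Neither argument reaches Zhang's conjectured exponent $\frac{3n-1}4$. Can one get there by using $n-1$ slope variables in \eqref{basis}? The difficulty is that a Wronskian in several variables only confines the slopes at a point to a hypersurface.
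\end{rem}

\begin{thebibliography}{PSTX26}

\bibitem[BKT04]{BKT04}
Jean Bourgain, Nets Katz, and Terence Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. \textbf{14} (2004), 27--57.

\bibitem[Dvi09]{Dvi09}
Zeev Dvir, \emph{On the size of Kakeya sets in finite fields}, J. Amer. Math. Soc. \textbf{22} (2009), 1093--1097.

\bibitem[Gan24]{Gan24}
Shengwen Gan, \emph{Furstenberg set problem and exceptional set estimate in prime fields: dimension two implies higher dimensions}, arXiv:2409.11637 (2024).

\bibitem[GK16]{GK16}
Venkatesan Guruswami and Swastik Kopparty, \emph{Explicit subspace designs}, Combinatorica \textbf{36} (2016), 161--185.

\bibitem[Lew26]{Lew26}
Mark Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023 (2026).

\bibitem[MX26]{MX26}
Changxing Miao and Rui Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190 (2026).

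\bibitem[PSTX26]{PSTX26}
Thang Pham, Chun-Yen Shen, Dung The Tran, and Boqing Xue, \emph{Distance conjectures via incidence theorems}, arXiv:2610.01795 (2026). Another version is titled \emph{Quadratic distances in even dimensions over prime fields}.

\bibitem[Sch80]{Sch80}
Jacob T. Schwartz, \emph{Fast probabilistic algorithms for verification of polynomial identities}, J. ACM \textbf{27} (1980), 701--717.

\bibitem[Two26]{Two26}
\emph{A two-page proof of the Szemer\'edi--Trotter theorem in $\F^2$}, arXiv:2612.38644 (2026).

\bibitem[Wol99]{Wol99}
Thomas Wolff, \emph{Recent work connected with the Kakeya problem}, Prospects in Mathematics (Princeton, NJ, 1996), Amer. Math. Soc., Providence, RI, 1999, 129--162.

\bibitem[Zha15]{Zha15}
Ruixiang Zhang, \emph{On configurations where the Loomis--Whitney inequality is nearly sharp and applications to the Furstenberg set problem}, Mathematika \textbf{61} (2015), 145--161; arXiv:1309.2372.

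\end{thebibliography}

\end{document}
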